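\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sms}{\Sigma-\Sigma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title{Sharp performance limits for ideal decoders with general signal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decoder is instance optimal for a signal model if its error is at most a constant times the distance from the signal to the model. Bourrier, Davies, Peleg, P\'erez and Gribonval characterized the best constant up to a factor $2$ by a null space property. In the $\ell^2/\ell^2$ case, they also bounded it from below when the secants of the model contain a basis with a lower frame bound.

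We replace this obstruction by a two-sided estimate for general models in a Hilbert space. Let $\Lambda_m$ be the smallest fraction of variance captured by $m$ principal components, over all distributions of normalized secants. The best $\ell^2/\ell^2$ constant achievable with $m$ linear measurements is always at least $\Lambda_m^{-1/2}$. It equals $(1+O(\sqrt{\nu/m}))\Lambda_m^{-1/2}$ once $m\geq4\nu+1$, where $\nu$ is an intrinsic dimension of the model, at most a constant times its VC dimension. The order of the error term is optimal.

We also determine the exact loss between the null space property and instance optimality. For $\ell^q/\ell^p$ guarantees with $1\leq p\leq q\leq2$, the factor $2$ becomes $2^{1/p+1/q-1}$. For noise-robust guarantees in Hilbert spaces, it becomes $\sqrt{3/2}$. Both factors are optimal, and no additive error term is needed.
\end{abstract}

\section{Introduction}

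Suppose that a signal $x$ in a vector space $E$ is observed through a linear operator $M$ with null space $\N\neq\{0\}$. Recovering $x$ requires a prior, which we describe by a set $\Sigma\subset E$ called the model. Sparse vectors, low-rank matrices, manifolds and point clouds are common choices. Since signals only lie near their model, one looks for a decoder $\Delta$ with the \emph{Instance Optimality Property} (IOP)
\begin{equation}\label{eq:io}
\forall x\in E,\qquad \|x-\Delta(Mx)\|\leq C\,d(x,\Sigma).
\end{equation}
This paper studies the smallest possible $C$, first for a given operator, and then for the best operator with $m$ rows. In a Hilbert space, we denote the latter constant by $C_m(\Sigma)$.

\subsection{Instance optimal decoders for general models}

For sparse vectors in $\R^n$, Cohen, Dahmen and DeVore \cite{CDD} showed that the IOP is equivalent, up to a factor $2$ in the constant, to a \emph{Null Space Property} (NSP). They deduced that $C_m\geq\sqrt{n/m}$. These results were extended to finite unions of subspaces in \cite{PGD}, and to arbitrary models by Bourrier et al.\ \cite{BDPPG}. The main theorem of the latter work on dimensionality reduction \cite[Theorem 6]{BDPPG} assumes that $\sms$ contains unit vectors $z_1,\dots,z_n$ with $\sum_i\ps{z_i}{x}^2\geq K\|x\|^2$ on some $n$-dimensional subspace. For $m\leq n$, it concludes that
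\begin{equation}\label{eq:old}
C_m(\Sigma)\geq\big(1-K(1-m/n)\big)^{-1/2}.
\end{equation}
This bound has no converse. It also never exceeds $(1-K)^{-1/2}$, and $K=1$ only for an orthonormal basis.

\subsection{Later and related work}

The factor $2$ persists in later work on general models. Keriven and Gribonval \cite{KG} extended the theory to nonlinear measurements. Cohen, Dolbeault, Mula and Somacal \cite{CDMS} obtained, for nonlinear models, the constant $1+2\mu$, where in a Hilbert space $\mu$ is the NSP constant. The constant $\mu$ itself is known for linear models \cite{BCDDPW}. Kirszbraun's extension theorem was used to build Lipschitz decoders in \cite{WV}, and to obtain $\ell^2/\ell^2$ instance optimality from nonlinear measurements in \cite{CDPW}.

Optimizing the NSP constant over $M$ amounts to computing a Kolmogorov width of the set of normalized secants. This problem has a well-known semidefinite relaxation \cite{VVYZ,GHI,LN}, whose dual appears, for finite sets, in \cite{SGD}. For $N$ vectors, the relaxation can be rounded with a loss $O(\sqrt{\log N})$ on the width \cite{VVYZ}, or without loss using $O(\sqrt N)$ extra dimensions \cite{TSSMV}. Other rounding guarantees are given in \cite{GHI,SGD}.

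These results do not determine $C_m$. The width in question equals $(1-C_m^{-2})^{1/2}$, so a constant-factor approximation of it gives no upper bound on a large $C_m$. Moreover, a cloud of $L$ points has about $L^2$ secants, and $L$ dimensions already suffice to contain it.

\subsection{Contributions of this work}

\subsubsection{Sharp limits of dimensionality reduction}

Our main result is Theorem \ref{thm:main}. Section \ref{sec:invariants} attaches to each model a spectral profile $\Lambda_t$, which is the value of the relaxation just mentioned, and a secant dimension $\nu$. We prove that, for $m>\nu+1$,
\begin{equation}\label{eq:intro}
\frac1{\sqrt{\Lambda_m}}\;\leq\;C_m(\Sigma)\;\leq\;\frac{\sqrt m}{\sqrt{m-1}-\sqrt\nu}\cdot\frac1{\sqrt{\Lambda_m}}.
\end{equation}
The lower bound contains \eqref{eq:old} and is the easy half. The upper bound is the new converse: above the intrinsic dimension of the model, a spread-out distribution of secants is the only obstruction to $\ell^2/\ell^2$ instance optimality. No isotropy is assumed, and $E$ may be infinite-dimensional. The order $\sqrt{\nu/m}$ of the relative gap cannot be improved (Theorem \ref{thm:sharp}).

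\subsubsection{Sharp constants between the NSP and the IOP}

An estimate such as \eqref{eq:intro} requires a decoder that does not lose the factor $2$. Theorems \ref{thm:noiseless} and \ref{thm:noisy} give the following factors, each optimal over the class of all models.
\begin{center}
\begin{tabular}{l|c|c}
Setting ($1\leq p\leq q\leq2$) & Factor in \cite{BDPPG} & Optimal factor\\ \hline
Noiseless, Hilbert spaces & $2$ & $1$\\
Noiseless, $\ell^q/\ell^p$ & $2$ & $2^{1/p+1/q-1}$\\
Noisy, Hilbert spaces & $2$ & $\sqrt{3/2}$\\
Noisy, $\ell^q$ error, other pseudo-norms arbitrary & $2$ & $2^{1/q}$
\end{tabular}
\end{center}
The guarantees of \cite{BDPPG} also carry an additive term $\delta>0$, and \cite[Section 5]{BDPPG} asks when it can be removed in the noisy case. For the error norms above, it can always be removed.

\subsection{Structure of the paper}

Section \ref{sec:equiv} states the sharp equivalences between the IOP and the NSP. Section \ref{sec:l2} treats the $\ell^2/\ell^2$ case, with the main theorem, its sharpness and examples. Section \ref{sec:discussion} lists what remains open. The longer proofs are in the appendices. All spaces are real, and $c$ denotes an absolute constant whose value may change.

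\section{Sharp IOP and NSP equivalences}\label{sec:equiv}

\subsection{The initial result}

We use the framework of \cite{BDPPG}. The model $\Sigma\subset E$ is any nonempty set, $M:E\to F$ is the measurement operator, and one wants to estimate $Ax$ for a linear map $A:E\to G$. The three spaces carry pseudo-norms, meaning nonnegative, even, subadditive functions vanishing at $0$. We write $d_E(x,\Sigma)=\inf_{z\in\Sigma}\|x-z\|_E$. The IOP and the NSP are
\begin{align}
\forall x\in E,\qquad&\|Ax-\Delta(Mx)\|_G\leq C\,d_E(x,\Sigma),\label{eq:iop}\\
\forall h\in\N,\qquad&\|Ah\|_G\leq D\,d_E(h,\sms),\label{eq:nsp}
\end{align}
and their robust versions are
\begin{align}
\forall x\in E,\ \forall e\in F,\qquad&\|Ax-\Delta(Mx+e)\|_G\leq C_1d_E(x,\Sigma)+C_2\|e\|_F,\label{eq:riop}\\
\forall h\in E,\qquad&\|Ah\|_G\leq D_1d_E(h,\sms)+D_2\|Mh\|_F.\label{eq:rnsp}
\end{align}
By \cite[Theorems 1--4]{BDPPG}, each IOP implies the corresponding NSP with the same constants. Conversely, each NSP implies the corresponding IOP with doubled constants, up to an arbitrarily small additive term $\delta$.

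\subsection{The noiseless case}

The decoders of \cite{CDD,BDPPG} select a signal that explains the data and is nearly closest to the model. We instead let every explanation of the data define a ball of acceptable outputs, and show that these balls have a common point. The tools come from the theory of Lipschitz and H\"older extensions \cite{Minty,WW}. Below, $\ell^p$ spaces have arbitrary index sets, so that $\ell^2$ covers every Hilbert space.

\begin{theorem}\label{thm:noiseless}
Let $1\leq p\leq q\leq2$, $E=\ell^p$, $G=\ell^q$ and $\kappa=2^{1/p+1/q-1}$. If the NSP \eqref{eq:nsp} holds, then some decoder satisfies \eqref{eq:iop} with $C=\kappa D$.

No smaller factor is valid for all models, even in finite dimensions with $A=I$ and $\Sigma$ finite.
\end{theorem}

Within this range of exponents, the factor $2$ is thus needed only for $\ell^1/\ell^1$. In Hilbert spaces, the IOP and the NSP have exactly the same constant.

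\subsection{The noisy case}

\begin{theorem}\label{thm:noisy}
Suppose that the Robust NSP \eqref{eq:rnsp} holds. Then some decoder satisfies \eqref{eq:riop} with $(C_1,C_2)=(\kappa D_1,\kappa D_2)$, where
\begin{itemize}
\item[(i)] $\kappa=2^{1/q}$ if $G=\ell^q$ with $1\leq q\leq2$, for any pseudo-norms on $E$ and $F$;
\item[(ii)] $\kappa=\sqrt{3/2}$ if $E$, $F$ and $G$ are Hilbert spaces.
\end{itemize}
In each case no smaller $\kappa$ is valid in general, even in finite dimensions with $A=I$ and $\Sigma$ finite.
\end{theorem}

This also lowers the cost of not knowing the noise level. Say that \emph{noise-aware} decoders with constants $(C_1,C_2)$ exist if, for all $\epsilon,\delta>0$, some decoder has error at most $C_1d_E(x,\Sigma)+C_2\epsilon+\delta$ whenever $\|e\|_F\leq\epsilon$. From this assumption, \cite[Theorem 5]{BDPPG} obtains a noise-blind decoder with constants $(2C_1,4C_2)$, up to $\delta$.

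\begin{corollary}
In either setting of Theorem \ref{thm:noisy}, suppose that $\|\cdot\|_F$ is a norm and that noise-aware decoders with constants $(C_1,C_2)$ exist. Then some decoder satisfies \eqref{eq:riop} with constants $(\kappa C_1,\kappa C_2)$.
\end{corollary}

\begin{proof}
Let $h\in E$ and $z,z'\in\Sigma$. The observation $Mz'+Mh/2$ arises from both $z'$ and $z'+h$ with noise of norm $\|Mh\|_F/2$. For any larger $\epsilon$, the triangle inequality gives
\[
\|Ah\|_G\leq C_1\|h-(z-z')\|_E+2C_2\epsilon+2\delta.
\]
Hence \eqref{eq:rnsp} holds with $(D_1,D_2)=(C_1,C_2)$, and Theorem \ref{thm:noisy} applies.
\end{proof}

\section{$\ell^2/\ell^2$ Instance Optimality}\label{sec:l2}

From now on, $E=G$ is a Hilbert space, $A=I$, and $\Sigma$ has at least two points. The set of normalized secants is
\[
S=\big\{(z-z')/\|z-z'\|\;:\;z,z'\in\Sigma,\ z\neq z'\big\}.
\]
For an integer $1\leq m<\dim E$, let $C_m=C_m(\Sigma)\in[1,\infty]$ be the infimum of the constants in \eqref{eq:io}, over all bounded linear maps $M:E\to\R^m$ and all decoders. We use the convention $1/0=\infty$.

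\subsection{The optimal constant for a given operator}

Let $P$ be the orthogonal projection onto $\N^\perp$, let $M^\dagger$ be the pseudo-inverse of $M$, and put
\[
\sigma(M)=\inf_{z\in S}\|Pz\|.
\]
The optimal NSP constant is $1/\sigma(M)$ \cite[Section 3.2]{BDPPG}. The next proposition refines Theorem \ref{thm:noiseless} in this setting, by giving an optimal decoder that is also Lipschitz.

\begin{proposition}\label{prop:exact}
Every decoder satisfying \eqref{eq:io} has $C\geq1/\sigma(M)$. If $\sigma(M)>0$, there is a Lipschitz decoder such that
\[
\forall x\in E,\ \forall e\in\R^m,\qquad\|x-\Delta(Mx+e)\|\leq\frac{d(x,\Sigma)+\|M^\dagger e\|}{\sigma(M)}.
\]
In particular, $1/C_m=\sup_M\sigma(M)$.
\end{proposition}

With $\mu=1/\sigma(M)$, the constant $1+2\mu$ of \cite{CDMS} thus becomes $\mu$, as for linear models. Orthonormalizing the rows of $M$ does not change $\sigma(M)$ and gives $\|M^\dagger e\|\leq\|e\|$. All upper bounds on $C_m$ below are therefore robust to noise, with the same constant.

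\subsection{Spectral profile and secant dimension}\label{sec:invariants}

For a finitely supported probability measure $\pi$ on $S$, let $\lambda_1(\pi)\geq\lambda_2(\pi)\geq\dots$ be the eigenvalues of $R_\pi=\sum_z\pi(z)zz^*$, completed by zeros. They sum to $1$. For real $t>0$, the \emph{spectral profile} of the model is
\[
\Lambda_t=\inf_\pi\Big(\lambda_1(\pi)+\dots+\lambda_{\lfloor t\rfloor}(\pi)+(t-\lfloor t\rfloor)\,\lambda_{\lfloor t\rfloor+1}(\pi)\Big).
\]
Standard duality identifies it with the semidefinite relaxation from the introduction.

\begin{lemma}\label{lem:dual}
Let $\mathcal F_t$ be the set of self-adjoint operators $Q$ with $0\preceq Q\preceq I$ and $\tr Q\leq t$. Then
\[
\Lambda_t=\max_{Q\in\mathcal F_t}\ \inf_{z\in S}\ps{Qz}{z}.
\]
In particular, $\Lambda_t\geq(t/t')\Lambda_{t'}$ for $t\leq t'$.
\end{lemma}

\begin{proof}
The diagonal entries of $Q\in\mathcal F_t$ in an eigenbasis of $R_\pi$ lie in $[0,1]$ and sum to at most $t$. So the quantity minimized in the definition of $\Lambda_t$ equals $\max_{Q\in\mathcal F_t}\tr(QR_\pi)$.

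The set $\mathcal F_t$ is convex. It is compact in the weak operator topology, since the trace is lower semicontinuous on positive operators. The function $\tr(QR_\pi)=\sum_z\pi(z)\ps{Qz}{z}$ is affine in each variable and continuous in $Q$. The minimax theorem \cite{Fan}, which requires compactness on one side only, gives the formula. The last claim follows by scaling $Q$.
\end{proof}

The \emph{secant dimension} of the model is
\[
\nu=\nu(\Sigma)=\sup_T\ \Ex\sup_{z\in S,\ Tz\neq0}\frac{\ps{g}{Tz}^2}{\|Tz\|^2}\ \in[1,\infty].
\]
Here $T$ ranges over bounded linear maps from $E$ to finite-dimensional Euclidean spaces, $g$ is a standard Gaussian vector in the target space, and an empty supremum is $0$. This is a version of the squared Gaussian width that is invariant under linear changes of coordinates. It has the expected size for the usual models.

\begin{lemma}\label{lem:nu}
\begin{itemize}
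\item[(a)] If $\Sigma$ lies in a union of $L$ subspaces of dimension at most $k$, then $\nu\leq3k+8\log L$.
\item[(b)] If the half-spaces $\{x\in E:\ps{x}{z}>0\}$, $z\in S$, have VC dimension $v$, then $\nu\leq cv$.
\item[(c)] If every element of $S$ is a positive multiple of a value of one of $L$ polynomial maps $\R^k\to E$ of degree at most $r$, then $\nu\leq c\,(k\log(2r)+\log L)$.
\end{itemize}
\end{lemma}

We call the number $v$ in (b) the VC dimension of the model.

\subsection{$\ell^2/\ell^2$ IO with dimensionality reduction}

\subsubsection{Main theorem}

\begin{theorem}\label{thm:main}
For every model and every $1\leq m<\dim E$,
\begin{equation}\label{eq:lower}
C_m^{-2}\leq\Lambda_m.
\end{equation}
If $\nu<\infty$, then for every real $t$ with $0<t<m-1$,
\begin{equation}\label{eq:upper}
C_m^{-2}\geq\Lambda_t\left(1-\frac{\nu\,(1-\Lambda_t)}{m-1-t}\right).
\end{equation}
In particular:
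\begin{itemize}
\item[(i)] if $m>\nu+1$, then $\displaystyle\Lambda_m^{-1/2}\leq C_m\leq\frac{\sqrt m}{\sqrt{m-1}-\sqrt\nu}\,\Lambda_m^{-1/2}$;
\item[(ii)] if $t>0$, $0<\epsilon<1$ and $m\geq t+1+\nu/\epsilon$, then $\displaystyle C_m^2-1\leq\frac{\Lambda_t^{-1}-1}{1-\epsilon}$.
\end{itemize}
\end{theorem}

The theorem can be read as a count of measurements. Given a target $C$, let $t(C)$ be the least $t$ with $\Lambda_t\geq C^{-2}$. At least $t(C)$ measurements are necessary. With $1+\nu/\epsilon$ more, the target is met up to a factor $1/(1-\epsilon)$ on $C^2-1$.

To recover \eqref{eq:old}, take $\pi$ uniform on $z_1,\dots,z_n$. At least $n$ eigenvalues of $R_\pi$ are then at least $K/n$, so $\Lambda_m\leq1-K(1-m/n)$. A lower frame bound is in fact unnecessary: any $N$ normalized secants with $\sum_iz_iz_i^*\preceq BI$ give $C_m\geq\sqrt{N/(Bm)}$.

The operator behind \eqref{eq:upper} has independent Gaussian rows with covariance $Q(I-Q)^{-1}$, where $Q$ is nearly optimal in Lemma \ref{lem:dual}. This choice is suggested by the formulas of \cite{DLLM} for the \emph{expected} projection onto an anisotropic random subspace. We need a bound that holds for all secants at once and does not depend on the conditioning of $Q$. It comes from an orthogonal change of variables in $E\times E$, combined with Gordon's theorem \cite{Gordon}.

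\begin{remark}
If $\nu=\infty$, one can still project onto $m$ leading eigenvectors of an optimal $Q\in\mathcal F_t$. Since $Q\preceq P+\frac t{m+1}I$, this standard truncation gives $C_m^{-2}\geq\Lambda_t-t/(m+1)$ for every model. Unlike \eqref{eq:upper}, this bound is empty when $\Lambda_t=t/n$ and $m<n$.
\end{remark}

\subsubsection{Sharpness}

\begin{theorem}\label{thm:sharp}
Split the coordinates of $\R^n$ into $L\geq2$ blocks of size $k$, and let $\Sigma$ be the set of vectors supported on one block. For $m\leq n/4$, we have $\Lambda_m=m/n$ and
\[
C_m^2\,\Lambda_m\geq1+\tfrac18\sqrt{k/m}.
\]
If $k\geq\log L$, it follows that $C_m^2\Lambda_m\geq1+\frac1{27}\sqrt{\nu/m}$.
\end{theorem}

The relative error in Theorem \ref{thm:main}(i) therefore has the right order.

\begin{remark}
One cannot replace $\nu$ by the squared Gaussian width of $S$. Let $m<k$ and $E=\R^k\times\R^{k^4}$. List as $s_1,\dots,s_J$ the vectors $(k^{-1/2}u,(1-1/k)^{1/2}e_i)$, where $u$ runs over a finite $k^{-2}$-net of the unit sphere of $\R^k$ and $e_i$ over the canonical basis. As $R\to\infty$, the normalized secant set of $\Sigma=\{0\}\cup\{R^js_j\}_j$ tends to $S_0=\{\pm s_j\}_j$ in Hausdorff distance.

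The set $S_0$ has squared Gaussian width $O(\log k)$, and $Q=(m/k)I\oplus0$ shows that its profile at $m$ is at least $m/k^2$. On the other hand, a projection $P$ of rank at most $m$ satisfies $\|P(0,e_i)\|\leq\sqrt m/k^2$ for some $i$. It also annihilates a unit vector of $\R^k\times\{0\}$. Hence $\min_j\|Ps_j\|\leq2\sqrt m/k^2$, and $C_m\sqrt{\Lambda_m}\geq k/3$ for large $R$.
\end{remark}

\subsubsection{Examples}

In these examples, we assume $m\geq4\nu+1$.

\paragraph{Models containing a tight frame.}
Suppose that $\dim E=n$ and $R_\pi=I/n$ for some $\pi$. Then $\Lambda_m=m/n$, the lower bound coming from $Q=(m/n)I$. Therefore
\[
C_m=\big(1+O(\sqrt{\nu/m})\big)\sqrt{n/m},
\]
and the bound of \cite{CDD,BDPPG} is asymptotically exact, including its leading constant. This covers the following models.
\begin{itemize}
\item \textbf{$k$-sparse vectors.} Lemma \ref{lem:nu}(a) gives $\nu\leq11k\log(en/k)$.
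\item \textbf{Matrices of size $n_1\times n_2$ and rank at most $r$.} Secants have the form $UV^T$, where $U$ and $V$ have $2r$ columns. Lemma \ref{lem:nu}(c) gives $\nu\leq cr(n_1+n_2)$.
\item \textbf{Positive definite $N\times N$ matrices with $k$-sparse inverse}, for $N\geq2$ and $k\geq N+2$. Here $n=N(N+1)/2$, and $S$ contains an orthonormal basis \cite[Lemma 2]{BDPPG}. A secant $\Theta_1^{-1}-\Theta_2^{-1}$ is a positive multiple of $\det(\Theta_2)\operatorname{adj}(\Theta_1)-\det(\Theta_1)\operatorname{adj}(\Theta_2)$. For each of at most $N^{4k}$ pairs of supports, this is a polynomial of degree less than $2N$ in at most $2k$ variables. Thus $\nu\leq ck\log N$.
\end{itemize}

\paragraph{Point clouds.}
For any set of $L$ points, $\nu\leq3+8\log L$, and $\Lambda_m$ is the value of a semidefinite program with $O(L^2)$ linear constraints. This program determines $C_m$ up to a factor $1+O(\sqrt{\log L/m})$, whatever the geometry of the cloud.

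\paragraph{An anisotropic manifold.}
Let $k\geq2$, $N=k(k+1)/2-1$ and $k/(k+N)\leq\eta<1$. Consider
\[
\Sigma=\Big\{\big(\sqrt\eta\,u,\ \sqrt{(1-\eta)/2}\;uu^T\big)\;:\;u\in\R^k,\ \|u\|=1\Big\}.
\]
Its secants lie in the sum of $\R^k$ and the $N$-dimensional space of traceless symmetric matrices. If $\ps{u}{u'}=s<1$, the corresponding secant has a fraction $f=2\eta/(2\eta+(1-\eta)(1+s))\geq\eta$ of its energy in $\R^k$. For $k\leq m<k+N$, the operator $Q=I\oplus\frac{m-k}NI$ gives $\Lambda_m\geq\eta+(1-\eta)(m-k)/N$.

Conversely, by Schur's lemma, the average of $zz^*$ over an orbit of the orthogonal group is $\frac fkI\oplus\frac{1-f}NI$. By Carath\'eodory's theorem, this operator is some $R_\pi$. Letting $s\to1$ shows that the bound on $\Lambda_m$ is an equality. Since $\nu\leq ck$ by Lemma \ref{lem:nu}(c),
\[
C_m=\big(1+O(\sqrt{k/m})\big)\Big(\eta+(1-\eta)\frac{m-k}N\Big)^{-1/2}.
\]

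\section{Discussion and outlooks}\label{sec:discussion}

\paragraph{Fewer measurements than the secant dimension.}
Theorem \ref{thm:main} does not determine $C_m$ when $m\leq\nu+1$. The spectral profile is no longer sufficient there: a subspace of dimension $k>m$ has $\Lambda_m=m/k$ but $C_m=\infty$.

\paragraph{Particular models and other norms.}
The factors of Section \ref{sec:equiv} are optimal over all models, but may be smaller for a specific one, such as sparse vectors. We also do not know an analogue of Theorem \ref{thm:main} for non-Hilbertian norms or for a general feature operator $A$.

\paragraph{Tractability.}
Our decoders are ideal in the sense of \cite{BDPPG}. Whether the same constants can be reached efficiently for sparse vectors or low-rank matrices is left open.

\appendix

\section{Intersections of balls in $\ell^q$}

The two lemmas of this appendix are classical in substance \cite{Minty,WW}; we prove the forms we need. Throughout, $1\leq p\leq q\leq2$, and $s\in[2,\infty]$ is defined by $1/s=1-1/q$. Random variables take finitely many values, and a prime denotes an independent copy.

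\begin{lemma}\label{lem:interp}
For random vectors $u\in\ell^p$ and $a\in\ell^q$,
\[
\|u-u'\|_{L^s(\ell^p)}\leq2^{1/p}\|u\|_{L^s(\ell^p)},\qquad
\|a-\Ex a\|_{L^s(\ell^q)}\leq2^{-1/s}\|a-a'\|_{L^s(\ell^q)}.
\]
\end{lemma}

\begin{proof}
By truncation, we may assume that there are finitely many coordinates. We use the Riesz--Thorin theorem for mixed norms \cite{BP}. It states that an operator of norm at most $B_j$ between complex spaces of type $L^{s_j}(\ell^{p_j})$, for $j=0,1$, has norm at most $B_0^{1-\theta}B_1^\theta$ when the reciprocals of both exponents are interpolated with weights $(1-\theta,\theta)$.

The operator $u\mapsto u-u'$ has norm at most $\sqrt2$ on $L^2(\ell^2)$, and at most $2$ on $L^{s_1}(\ell^1)$ for every $s_1\in[1,\infty]$. Take $\theta=2/p-1$. Since $1-1/p\leq1/s\leq1/p$, we can choose $s_1$ with $1/s=(1-\theta)/2+\theta/s_1$. The resulting bound is $2^{(1+\theta)/2}=2^{1/p}$.

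Let $a$ take the values $a_i$ with probabilities $\pi_i>0$. The operator sending $(\Phi_{ij})_{i,j}$ to $\big(\frac12\sum_j\pi_j(\Phi_{ij}-\Phi_{ji})\big)_i$ is half the adjoint of the previous one. Its norm is therefore at most $2^{-1/2}$ on $L^2(\ell^2)$, and it is at most $1$ on $L^\infty(\ell^1)$. With $\theta=2/q-1$, its norm on $L^s(\ell^q)$ is at most $2^{-1/s}$. Apply this to $\Phi_{ij}=a_i-a_j$.
\end{proof}

\begin{lemma}\label{lem:balls}
Consider a nonempty family of closed balls of $\ell^q$, with centers $a_i$ and radii $r_i$. Suppose that every random member $(a,r)$ of the family satisfies
\[
\|a-a'\|_{L^s(\ell^q)}\leq2^{1/s}\|r\|_{L^s}.
\]
Then the balls have a common point.
\end{lemma}

\begin{proof}
The space $\ell^q$ is a dual space, so its closed balls are weak-$*$ compact. It therefore suffices to treat a finite family. For a probability vector $\pi$, let $\bar a(\pi)=\sum_i\pi_ia_i$, and define the closed sets $K_i=\{\pi:\|a_i-\bar a(\pi)\|_q\leq r_i\}$.

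Lemma \ref{lem:interp} gives $\|a-\bar a(\pi)\|_{L^s(\ell^q)}\leq\|r\|_{L^s}$ under $\pi$. So $\pi\in K_i$ for some $i$ with $\pi_i>0$. Each face of the simplex is thus covered by the sets $K_i$ indexed by its vertices. By the Knaster--Kuratowski--Mazurkiewicz lemma, some $\pi$ lies in every $K_i$. The point $\bar a(\pi)$ then lies in every ball.
\end{proof}

\section{Proof of Theorem \ref{thm:noiseless}}\label{app:noiseless}

\paragraph{Existence.}
Fix $y$ in the range of $M$. To each pair $(x,z)$ with $Mx=y$ and $z\in\Sigma$, associate $u=x-z$ and the ball with center $a=Ax$ and radius $r=\kappa D\|u\|_p$. For two such pairs, $x-x'\in\N$, so the NSP gives $\|a-a'\|_q\leq D\|u-u'\|_p$. Since $\kappa=2^{1/p-1/s}$, Lemma \ref{lem:interp} shows that a random pair satisfies
\[
\|a-a'\|_{L^s(\ell^q)}\leq2^{1/p}D\|u\|_{L^s(\ell^p)}=2^{1/s}\|r\|_{L^s}.
\]
Let $\Delta(y)$ be a common point given by Lemma \ref{lem:balls}. Taking the infimum over $z$ proves \eqref{eq:iop}. Outside the range of $M$, set $\Delta=0$.

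\paragraph{Optimality.}
We use Hadamard simplices, which are the usual extremal sets for Jung's inequality in $\ell^q$. Let $N\geq2$ be a power of $2$, and let $\varepsilon_1,\dots,\varepsilon_N\in\{\pm1\}^N$ be the rows of the Sylvester--Hadamard matrix. Two rows differ in $N/2$ places, every row starts with $1$, and $\sum_i\varepsilon_i=Ne_1$. For $\lambda>0$, take
\[
E=G=\R^N\times\R^N,\qquad M(u,w)=u,\qquad\Sigma=\{(e_i,w_i)\}_{i\leq N},\qquad w_i=\lambda N^{-1/q}\varepsilon_i.
\]
Every $(u',w')\in\sms$ satisfies $\|w'\|_q=(\lambda/\kappa)\|u'\|_p$. Hence, for any $h=(u,w)$,
\[
\|h\|_q\leq\|u\|_p+\|w-w'\|_p+\frac\lambda\kappa\big(\|u-u'\|_p+\|u\|_p\big)\leq D\big(\|h-(u',w')\|_p+\|Mh\|_p\big),
\]
where $D=1+\lambda/\kappa$. So \eqref{eq:nsp} holds, and so does \eqref{eq:rnsp} with $D_1=D_2=D$ and $F=\ell^p$.

The signals $(0,w_i)$ have measurement $0$ and lie within distance $1$ of $\Sigma$. If $\Delta$ has constant $C$, the second component $b$ of $\Delta(0)$ therefore satisfies $\|w_i-b\|_q\leq C$ for all $i$. The vectors $\phi_i=N^{-1/s}(\varepsilon_i-e_1)$ sum to zero and have $\|\phi_i\|_s\leq1$. Thus
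\[
C\geq\frac1N\sum_i\ps{\phi_i}{w_i-b}=\lambda(1-1/N).
\]
The resulting lower bound on $C/D$ tends to $\kappa$ as $\lambda,N\to\infty$. \qed

\section{Proof of Theorem \ref{thm:noisy}}

\paragraph{Existence.}
Fix $y\in F$. To each $(x,z)\in E\times\Sigma$, associate
\[
a=Ax,\qquad u=x-z,\qquad e=y-Mx,\qquad\alpha=D_1\|u\|_E,\qquad\beta=D_2\|e\|_F.
\]
It suffices to find a point $\Delta(y)$ common to the balls with centers $a$ and radii $r=\kappa(\alpha+\beta)$. For two pairs, the Robust NSP applied to $x-x'$ gives
\begin{equation}\label{eq:pair}
\|a-a'\|_G\leq D_1\|u-u'\|_E+D_2\|e-e'\|_F.
\end{equation}

In case (i), the right-hand side is at most $(\alpha+\beta)+(\alpha'+\beta')$. For a random pair, its $L^s$ norm is then at most $2\|\alpha+\beta\|_{L^s}=2^{1/s}\|r\|_{L^s}$, and Lemma \ref{lem:balls} applies.

In case (ii), square \eqref{eq:pair}. Bound the square terms using $\Ex\|u-u'\|^2\leq2\Ex\|u\|^2$ and its analogue for $e$, and bound the cross term by the triangle inequality. This gives
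\begin{align*}
\Ex\|a-a'\|^2&\leq2\Ex\alpha^2+2\Ex\beta^2+2\Ex\big[(\alpha+\alpha')(\beta+\beta')\big]\\
&=2\Ex(\alpha+\beta)^2+4\,\Ex\alpha\,\Ex\beta\;\leq\;3\Ex(\alpha+\beta)^2\;=\;2\Ex r^2.
\end{align*}
Lemma \ref{lem:balls} applies with $q=s=2$.

\paragraph{Optimality.}
For (i), use the example of Appendix \ref{app:noiseless} with $p=1$.

For (ii), let $\lambda\geq1$, $E=G=\R^N\times\R^N\times\R^{2N+1}$ and $M(u,v,w)=(\lambda u,v/\lambda)$. Let $f_0,\dots,f_{2N}$ be an orthonormal basis of $\R^{2N+1}$. For $1\leq i\leq N$, set
\[
w_i=f_i+f_0/\sqrt2,\quad w_{N+i}=f_{N+i}-f_0/\sqrt2,\quad z_i=(e_i,0,\lambda^2w_i),\quad z_{N+i}=(0,\lambda e_i,\lambda^2w_{N+i}),
\]
and let $\Sigma=\{z_1,\dots,z_{2N}\}$.

Take $\zeta=(u,v,w)\in\sms$ and put $\rho=\|u\|+\|v\|/\lambda\in\{0,\sqrt2,2\}$. In each case $\|w\|=\lambda^2\rho$, so $\|\zeta\|\leq(\lambda^2+\lambda)\rho$. Let $\xi=(\hat u/\lambda,\hat v)$, where a hat denotes normalization and $\hat0=0$. Both $\|\xi\|$ and $\|M^*\xi\|$ are at most $\gamma=\sqrt{1+\lambda^{-2}}$. For all $h\in E$,
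\[
\rho=\ps{\xi}{M\zeta}=\ps{M^*\xi}{\zeta-h}+\ps{\xi}{Mh}\leq\gamma\big(\|h-\zeta\|+\|Mh\|\big).
\]
Since $\|h\|\leq\|h-\zeta\|+\|\zeta\|$, the Robust NSP holds with $D_1=D_2=D=1+\gamma(\lambda^2+\lambda)$.

Suppose that a decoder has constants $(\kappa'D,\kappa'D)$. For $i\leq N$, the observation $0$ arises without noise from $(0,0,\lambda^2w_i)$, which is within distance $1$ of $\Sigma$. It also arises from $z_{N+i}\in\Sigma$ with noise of norm $1$. So all the points $\lambda^2w_j$ lie within $\kappa'D$ of the last component of $\Delta(0)$. The uniform distribution on the $w_j$ has variance $\frac32-\frac1{2N}$, whence
\[
\kappa'\geq\frac{\lambda^2}D\sqrt{\frac32-\frac1{2N}}.
\]
The right-hand side tends to $\sqrt{3/2}$ as $\lambda,N\to\infty$. \qed

\section{Proof of Proposition \ref{prop:exact}}

Write $\sigma=\sigma(M)$. The lower bound follows the argument of \cite{BDPPG}. Suppose that \eqref{eq:io} holds, and let $h\in\N$, $z,z'\in\Sigma$ and $\zeta=z-z'$. Since $\Delta(M(z'+h))=\Delta(Mz')=z'$, we have $\|h\|\leq C\|h-\zeta\|$. Taking $\zeta=0$ gives $C\geq1$. If $\zeta_0=(I-P)\zeta$ is nonzero, take $h=\|\zeta\|^2\zeta_0/\|\zeta_0\|^2$. Then
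\[
\|h-\zeta\|^2=\|h\|^2-\|\zeta\|^2=\|h\|^2\,\|P\zeta\|^2/\|\zeta\|^2,
\]
so $\|\zeta\|\leq C\|P\zeta\|$. This also holds if $\zeta_0=0$, because $C\geq1$. Hence $C\geq1/\sigma$.

Now let $\sigma>0$ and $L=\sqrt{\sigma^{-2}-1}$. Every $\zeta\in\sms$ satisfies $\|(I-P)\zeta\|\leq L\|P\zeta\|$. So $Pz\mapsto(I-P)z$ is a well-defined $L$-Lipschitz map from $P\Sigma$ to $\N$. Kirszbraun's theorem (see \cite{WW}) states that a Lipschitz map from a subset of a Hilbert space to a Hilbert space extends to the whole space with the same constant. Let $\Phi:\N^\perp\to\N$ be such an extension, and define
\[
\Delta(y)=M^\dagger y+\Phi(M^\dagger y).
\]
Since $M^\dagger M=P$, for all $x\in E$ and $z\in\Sigma$ we get
\begin{align*}
\|x-\Delta(Mx)\|&=\|(I-P)(x-z)+\Phi(Pz)-\Phi(Px)\|\\
&\leq\|(I-P)(x-z)\|+L\|P(x-z)\|\leq\sqrt{1+L^2}\,\|x-z\|=\|x-z\|/\sigma.
\end{align*}
The two terms defining $\Delta$ lie in orthogonal subspaces, so $\|\Delta(y+e)-\Delta(y)\|\leq\|M^\dagger e\|/\sigma$. Adding the two bounds concludes the proof. \qed

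\section{Proof of Theorem \ref{thm:main}}

The projection $P$ associated with any $M:E\to\R^m$ belongs to $\mathcal F_m$. Lemma \ref{lem:dual} gives $\sigma(M)^2\leq\Lambda_m$, and Proposition \ref{prop:exact} then gives \eqref{eq:lower}.

For \eqref{eq:upper}, we use Gordon's theorem \cite{Gordon} in the form of \cite[Theorem 3.2]{CRPW}. Let $\Omega$ be a nonempty subset of the unit sphere of a finite-dimensional Euclidean space $V$. Let $\Gamma:V\to\R^m$ and $g\in V$ have independent standard Gaussian entries. Then
\begin{equation}\label{eq:gordon}
\Ex\inf_{w\in\Omega}\|\Gamma w\|\geq a_m-\Ex\sup_{w\in\Omega}\ps{g}{w},
\end{equation}
where $a_m$ is the mean norm of a standard Gaussian vector of $\R^m$. It satisfies $a_m\geq m/\sqrt{m+1}>\sqrt{m-1}$.

\paragraph{Step 1: the set to be avoided.}
We may assume that $\Lambda_t>0$. Fix $0<\lambda<\Lambda_t$, so that $\lambda<1$, and put
\[
\rho=\lambda\left(1-\frac{\nu(1-\lambda)}{m-1-t}\right)<\lambda.
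\]
We will show that $C_m^{-2}\geq\rho$. Letting $\lambda\to\Lambda_t$ then gives \eqref{eq:upper}. We may assume that $\rho>0$.

Take an optimal operator in Lemma \ref{lem:dual}. It has finite trace, so it is compact. Discard its eigenvalues below a small $\eta>0$ and multiply the others by $1-\eta$. This changes it by at most $\eta$ in operator norm. We thus obtain a finite-rank $Q\succeq0$ with
\[
\|Q\|<1,\qquad\tr Q\leq t,\qquad\ps{Qz}{z}\geq\lambda\quad\text{for all }z\in S.
\]
Let $V$ be the range of $Q$, and let $X=Q^{1/2}$ and $Y=(I-Q)^{1/2}$. These operators commute, $X^2+Y^2=I$, $X$ has range $V$, and $Y$ is invertible. Define
\[
W=\big\{XY^{-1}(z+u)\;:\;z\in S,\ u\in E,\ \|u\|^2\leq\rho\big\}\subset V.
\]

\paragraph{Step 2: an orthogonal change of variables.}
Let $w=XY^{-1}(z+u)\in W$ and $\tau=\ps{Qz}{z}\in[\lambda,1)$. Set
\[
a=Yw-Xu=Xz,\qquad b=Xw+Yu.
\]
Since $X$ and $Y$ commute and $X^2+Y^2=I$, we have
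\[
w=Ya+Xb,\qquad\|w\|^2+\|u\|^2=\|a\|^2+\|b\|^2.
\]
As $\|a\|^2=\tau$, it follows that
\begin{equation}\label{eq:rot}
w=XYz+Xb,\qquad\|w\|^2\geq(\tau-\rho)+\|b\|^2>0.
\end{equation}
Moreover, $\|Qz\|\geq\ps{Qz}{z}=\tau$, so
\begin{equation}\label{eq:xy}
\|XYz\|^2=\tau-\|Qz\|^2\leq\tau(1-\tau).
\end{equation}

\paragraph{Step 3: the Gaussian width.}
Let $g$ be a standard Gaussian vector of $V$, and put
\[
Z=\sup_{z\in S}\frac{|\ps{g}{XYz}|}{\|XYz\|}.
\]
The denominators are nonzero, because $Xz\neq0$ and $Y$ is invertible. The definition of $\nu$, applied to $T=XY:E\to V$, gives $\Ex Z^2\leq\nu$. By \eqref{eq:rot}, \eqref{eq:xy} and the Cauchy--Schwarz inequality in $\R^2$,
\[
\ps{g}{w}\leq Z\sqrt{\tau(1-\tau)}+\|Xg\|\,\|b\|\leq\left(Z^2\,\frac{\tau(1-\tau)}{\tau-\rho}+\|Xg\|^2\right)^{1/2}\|w\|.
\]
Both $\tau/(\tau-\rho)$ and $1-\tau$ are positive and decreasing on $(\rho,1)$. We may therefore replace $\tau$ by $\lambda$ in the last bound. Let $\Omega=\{w/\|w\|:w\in W\}$. Jensen's inequality and $\Ex\|Xg\|^2=\tr Q\leq t$ give
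\[
\Big(\Ex\sup_{w\in\Omega}\ps{g}{w}\Big)^2\leq\frac{\nu\,\lambda(1-\lambda)}{\lambda-\rho}+t=m-1,
\]
where the equality follows from the definition of $\rho$.

\paragraph{Step 4: the measurement operator.}
The right-hand side of \eqref{eq:gordon} is now positive. So some $\Gamma:V\to\R^m$ vanishes nowhere on $W$. Take $M=\Gamma XY^{-1}$. Its null space contains no vector $z+u$ with $z\in S$ and $\|u\|^2\leq\rho$. Hence $\|Pz\|^2=d(z,\N)^2\geq\rho$ for all $z\in S$. Proposition \ref{prop:exact} gives $C_m^{-2}\geq\rho$, which proves \eqref{eq:upper}.

\paragraph{Step 5: the two consequences.}
For (i), take $t=m-1-\sqrt{(m-1)\nu}>0$. Using $1-\Lambda_t\leq1$ and $\Lambda_t\geq(t/m)\Lambda_m$, we get
\[
C_m^{-2}\geq\frac tm\,\Lambda_m\left(1-\sqrt{\frac\nu{m-1}}\right)=\frac{(\sqrt{m-1}-\sqrt\nu)^2}m\,\Lambda_m.
\]
For (ii), we may assume that $\Lambda_t>0$. Inequality \eqref{eq:upper} gives $C_m^{-2}\geq\Lambda_t(1-\epsilon+\epsilon\Lambda_t)$, so
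\[
C_m^2-1\leq\frac{1-\Lambda_t}{\Lambda_t}\cdot\frac{1+\epsilon\Lambda_t}{1-\epsilon+\epsilon\Lambda_t}\leq\frac{\Lambda_t^{-1}-1}{1-\epsilon}.
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:sharp}}

The set $S$ contains the canonical basis, so $\Lambda_m=m/n$. Let $P$ be an orthogonal projection of rank at most $m$, and let $\sigma=\inf_{z\in S}\|Pz\|$. Enlarging the range of $P$ can only increase $\sigma$, so we assume that its rank is $m$.

The set $\sms$ consists of all vectors supported on two blocks. Hence $B=P-\sigma^2I$ is positive semidefinite on every pair of blocks. In each block, choose an orthonormal basis that diagonalizes the corresponding diagonal block of $B$. The diagonal entries of $B$ are nonnegative, with mean $\beta=m/n-\sigma^2$. Let $B'$ be the principal submatrix on the indices whose diagonal entry is at most $2\beta$. By Markov's inequality, its size $n'$ is at least $n/2$.

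The diagonal blocks of $B'$ have operator norm at most $2\beta$. By positivity on pairs of blocks, so do the off-diagonal blocks. Each row of $B'$ therefore has squared norm at most $4\beta^2L$, and
\[
\|B'\|_{\mathrm{Frob}}^2\leq4\beta^2n^2/k.
\]
On the other hand, $B'+\sigma^2I$ has rank at most $m$, so $n'-m$ eigenvalues of $B'$ equal $-\sigma^2$. Since $\tr B'\geq0$, the remaining $m$ eigenvalues sum to at least $(n'-m)\sigma^2\geq n\sigma^2/4$. By the Cauchy--Schwarz inequality,
\[
\|B'\|_{\mathrm{Frob}}^2\geq n^2\sigma^4/(16m).
\]
The two bounds give $\beta\geq\frac18\sigma^2\sqrt{k/m}$, that is, $m/n\geq\sigma^2\big(1+\frac18\sqrt{k/m}\big)$. Proposition \ref{prop:exact} yields the first inequality of the theorem. If $k\geq\log L$, Lemma \ref{lem:nu}(a) gives $\nu\leq11k$, and the second follows from $8\sqrt{11}<27$. \qed

\section{Proof of Lemma \ref{lem:nu}}

Fix a map $T$ as in the definition of $\nu$. Let $\Omega=\{Tz/\|Tz\|:z\in S,\ Tz\neq0\}$, which is symmetric and may be assumed nonempty. Put $Z=\sup_{a\in\Omega}\ps{g}{a}$. We must bound $\Ex Z^2$.

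(a) The set $\Omega$ lies in at most $L^2$ subspaces of dimension at most $2k$. So $Z^2$ is bounded by a maximum of $L^2$ chi-square variables, each with at most $2k$ degrees of freedom. Therefore
\[
\Ex Z^2\leq4\log\Ex e^{Z^2/4}\leq4\log(L^22^k)\leq8\log L+3k.
\]

(b) We use the link between hemispheres and spherical distance that is familiar from one-bit sensing \cite{BL}. For $a\in\Omega$, let $H_a=\{g:\ps{g}{a}>0\}$. If these sets shatter $g_1,\dots,g_j$, then the half-spaces in the statement shatter $T^*g_1,\dots,T^*g_j$. So the sets $H_a$ have VC dimension at most $v$.

The Gaussian measure of $H_a\triangle H_{a'}$ is the angle between $a$ and $a'$ divided by $\pi$, which is at least $\|a-a'\|/\pi$. By Haussler's theorem \cite{Haussler}, a class of VC dimension at most $v$ contains at most $e(v+1)(2e/\epsilon)^v$ sets whose pairwise symmetric differences have probability at least $\epsilon$. Hence, for $0<\epsilon\leq2$, the set $\Omega$ is covered by $e(v+1)(2e\pi/\epsilon)^v$ balls of radius $\epsilon$. Dudley's entropy integral gives $\Ex Z\leq c\sqrt v$. Since $Z$ is a $1$-Lipschitz function of $g$, the Gaussian Poincar\'e inequality gives $\Ex Z^2\leq(\Ex Z)^2+1$. As $v\geq1$, this is at most $cv$.

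(c) Suppose that the half-spaces in (b) shatter $x_1,\dots,x_v$, with $v\geq k$. For each of the $L$ maps $f$, the functions $\ps{x_i}{f(\cdot)}$ are $v$ polynomials of degree at most $r$ in $k$ variables. By Warren's theorem, in the form given in \cite{GJ}, they have at most $(8erv/k)^k$ sign patterns. Thus $2^v\leq L(8erv/k)^k$. Using $v/k\leq2^{(v/k+1)/2}$, we obtain
\[
v\leq2\log_2L+2k\log_2(8er)+k.
\]
This bound also holds when $v<k$, and (b) concludes the proof. \qed

\end{document}
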